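\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, stmaryrd, hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\TT{\mathbb{T}}
\def\OO{\mathcal{O}}
\def\HH{\mathcal{H}}
\def\mm{\mathfrak{m}}
\def\nn{\mathfrak{n}}
\def\rr{\mathfrak{r}}
\def\rhob{\bar\rho}
\def\chibar{\bar\chi}
\def\red{\mathrm{red}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sharp weight bounds for density of modular points]{Sharp weight bounds for the density of modular points in pseudo-deformation rings}
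\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F80 (primary); 11F25, 11F33, 11F85 (secondary)}
\keywords{pseudo-representations; big Hecke algebras; completed cohomology; modular forms modulo prime powers}

\begin{abstract}
Let $R$ be the pseudo-deformation ring of an odd, reducible, $2$-dimensional mod $p$ representation of $G_{\QQ,Np}$, with $p$ odd. Under suitable hypotheses, Deo and Zhang have identified $R^{\red}$ with the inverse limit of the Hecke algebras $\TT_{\le k}$ of level $N$ and weight at most $k$. We determine the rate of convergence of this limit. The two rings agree modulo $(p^m,\mm^n)$ as soon as $k\gg p^mn^2$, and this bound is optimal up to a constant factor, uniformly for $n\gg m$. The same bound holds in a single weight once the determinant is fixed on inertia at $p$. As an application, the eigenforms whose weights lie in any infinite set of admissible weights are Zariski dense. If Tate twists are allowed, the optimal bound becomes linear in $n$. With the big Hecke algebra in place of $R^{\red}$, these results hold for every odd semi-simple residual representation.
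\end{abstract}

\maketitle

\section{Introduction}

A big $R=\TT$ theorem identifies a universal deformation ring with the inverse limit, over all $k$, of the Hecke algebras $\TT_{\le k}$ of modular forms of fixed level and weight at most $k$. Equivalently, it says that each finite quotient of the deformation ring is a quotient of some $\TT_{\le k}$. It does not say how large $k$ has to be. In this article we answer that question up to a constant factor.

\subsection{History}
For irreducible residual representations, big $R=\TT$ theorems go back to Gouv\^ea--Mazur (\cite{GM}) and B\"ockle (\cite{Bo}). Deo (\cite[Theorem A]{Deo}) treated representations $\chibar_1\oplus\chibar_2$ for which $H^1(G_{\QQ,Np},\chibar)$ is $1$-dimensional, where $\chibar=\chibar_1\chibar_2^{-1}$. Zhang (\cite{Z}) removed this cohomological hypothesis when $\chibar|_{G_{\QQ_p}}\neq\omega_p^{\pm1}$, where $\omega_p$ is the mod $p$ cyclotomic character. All these proofs end with the infinite fern, and they give no bound on the weights.

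There are some related results on weights. For $p=2$ and $N=1$, Nicolas and Serre (\cite{NS}) showed that the order of nilpotence of a mod $2$ form killed by $U_2$ is comparable to the square root of its weight. Medvedovsky (\cite{Me}) obtained sublinear upper bounds for some other small primes. Chen and Kiming (\cite{CK}) showed, for $p\ge5$, that a cyclotomic twist modulo $p^m$ can be realized by raising the weight by $2+2p^{m-1}(p-1)$, and that this is sometimes optimal. Kiming, Rustom and Wiese (\cite{KRW}) proved the existence of a weight bound, depending on $N$, $p$ and $m$, for the reductions modulo $p^m$ of classical eigenforms. Rustom (\cite{Ru}) showed that no such bound holds for all eigenforms modulo $p^m$ in the ring of divided congruences.

\subsection{Aim and Setup}\label{aimsec}
Let $p$ be an odd prime, $N\ge1$ an integer prime to $p$, $\FF$ a finite field of characteristic $p$ and $\OO=W(\FF)$. Let $\rhob_0:G_{\QQ,Np}\to\GL_2(\FF)$ be an odd semi-simple representation which arises from an eigenform of level $N$, that is, of level $\Gamma_1(N)$. Let $N_0$ be its tame Artin conductor. Write $R$ for its universal pseudo-deformation ring and $\TT$ for the corresponding local factor of the big $p$-adic Hecke algebra $\TT(N)$, which is generated by the $T_\ell$ and $S_\ell$ with $\ell\nmid Np$. The ring $\TT$ is reduced and there is a surjection $\Phi:R\to\TT$ (see \cite[\S4.1]{Deo}). We write $\mm$ for the maximal ideal of $R$ and of its quotients, and $\chi_p$ for the $p$-adic cyclotomic character.

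Let $\TT_w$ be the quotient of $\TT$ acting faithfully on forms of weight $w$, and $\TT_{\le k}$ the quotient acting faithfully on forms of weights $2,\dots,k$. We call $w\ge2$ \emph{admissible} if $\det\rhob_0$ agrees with $\omega_p^{w-1}$ on inertia at $p$. In that case the condition that the determinant agree with $\chi_p^{w-1}$ on inertia at $p$ is given by one equation $\delta_w=0$ (see \S\ref{notsec}).

The ring $R$ depends only on the set of primes dividing $N$, so it should be compared with a Hecke algebra of large enough level. We call $N$ \emph{saturated} if, for all $a\geq 1$ and $w\ge2$, every eigensystem lifting $\rhob_0$ which occurs in weight $w$ and level $N^a$ occurs in weight $w$ and level $N$. Swan conductors do not change under reduction (\cite{Li}), so this holds whenever $N_0\prod_{\ell\mid N}\ell^2$ divides $N$.

We say that (H) holds if $\rhob_0=\chibar_1\oplus\chibar_2$ and one of the following is true:
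\begin{itemize}
\item $\chibar|_{G_{\QQ_p}}\ne\omega_p^{\pm1}$;
\item $\chibar|_{G_{\QQ_p}}\ne1,\omega_p^{-1}$, $\dim H^1(G_{\QQ,Np},\chibar)=1$ and $p\nmid\phi(N)$.
\end{itemize}
The second alternative is the hypothesis of \cite[Theorem A]{Deo}. It implies that $N$ is saturated (\cite[Corollary 2.13]{Deo}).

\subsection{Main results}
In the next three theorems $N$ is saturated, $m,n\ge1$ and $k\ge2$ are arbitrary integers, and $C$ is a constant depending only on $p$, $N$ and $\rhob_0$.

\begin{thmA}[see Theorems \ref{upper} and \ref{lower}]\label{thma}
Suppose \textup{(H)} holds, and consider the map
\[
R^{\red}/(p^m,\mm^n)\longrightarrow\TT_{\le k}/(p^m,\mm^n)
\]
induced by $\Phi$.
\begin{enumerate}
\item It is an isomorphism if $k\ge Cp^mn^2$.
\item It is not an isomorphism if $n\ge Cm$ and $k\le C^{-1}p^mn^2$.
\end{enumerate}
With $\TT$ in place of $R^{\red}$, both statements hold for every $\rhob_0$, reducible or not.
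\end{thmA}

Letting $m$ and $n$ tend to infinity in part (1) gives back $R^{\red}\simeq\TT$. Some restriction such as $n\ge Cm$ is needed in part (2), because $(p^m,\mm^n)=\mm^n$ for $m\ge n$. When $R$ is reduced, for instance in the situation of \cite[Theorem A(2)]{Deo}, part (1) says that every pseudo-deformation to an Artinian ring killed by $p^m$ and $\mm^n$ comes from forms of weight at most $Cp^mn^2$.

One weight is in fact enough.

\begin{thmA}[see Corollaries \ref{single} and \ref{dense}, Theorem \ref{lower}]\label{thmb}
Suppose \textup{(H)} holds.
\begin{enumerate}
\item For every admissible $w\ge Cp^mn^2$, the map $\Phi$ induces an isomorphism
\[
R^{\red}/(\delta_w,p^m,\mm^n)\simeq\TT_w/(p^m,\mm^n).
\]
\item If $n\ge Cm$, this fails for some admissible $w\ge C^{-1}p^mn^2$.
\item For any infinite set $\Sigma$ of admissible weights, the eigenforms of level $N$ and weight in $\Sigma$ which lift $\rhob_0$ are Zariski dense in $\Spec(R^{\red})$.
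\end{enumerate}
With $\TT$ in place of $R^{\red}$, these statements hold for every $\rhob_0$.
\end{thmA}

By Theorem~\ref{thma}, the weight needed to recover $\TT/\mm^n$ is exponential in $n$. Tate twists remove this obstruction. Let $\TT^{\mathrm{tw}}_{\le k}$ be the reduced quotient of $\TT$ defined by the points $\rho_f\otimes\chi_p^a$ lifting $\rhob_0$, where $f$ is an eigenform of level $N$ and weight $w\ge2$, $a\ge0$ and $w+2a\le k$.

\begin{thmA}[see \S\ref{uppersec}]\label{thmc}
For every $\rhob_0$, the map $\TT/\mm^n\to\TT^{\mathrm{tw}}_{\le k}/\mm^n$ is an isomorphism if $k\ge Cn$, and it is not an isomorphism if $k\le C^{-1}n$.
\end{thmA}

\subsection{Sketch of proofs of main results}
The ring $\TT$ acts faithfully on the completed Borel--Moore homology $M$ of the modular curves. This is a finitely generated module over the Iwasawa algebra $\Lambda$ of $1+pM_2(\ZZ_p)$. Our first step is to show that a Hecke operator which is small as an endomorphism of the $\Lambda$-module $M$ is small in $\TT$, with only a linear loss (Corollary~\ref{compare}).

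An operator which kills all forms of weight at most $k$ gives measures on $M_2(\ZZ_p)$ which kill the matrix coefficients of $\Sym^j$ for $j\le k-2$. These matrix coefficients are the polynomials which are harmonic for the quadratic form $\det$. The key result is that an integer-valued polynomial of degree $n$ lies within $p$-adic distance $O(n^2/k)$ of a harmonic polynomial of degree at most $k$ (Proposition~\ref{jackson}). This proves Theorem~\ref{thma}(1). To pass to a single weight we use the Hodge--Tate map as a substitute for the Hasse invariant, in the spirit of Scholze (\cite{Sch}).

The lower bound comes from the Laplacian of $\det$. It is a central element $\Omega$ of the enveloping algebra, and by a theorem of Pan it kills the analytic vectors attached to each cuspidal eigenform of level $N$. It is not a measure. However, we show that in weight $w$ it can be replaced by a measure after multiplication by a power of $p$ of size $O(w)$. Since $\Omega$ has $p$-adic size $n^2$ on polynomials of degree $n$, this forces $w\gg p^mn^2$.

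\subsection{Remarks on the hypotheses}
Hypothesis (H) is used only to quote the isomorphism $R^{\red}\simeq\TT$. We prove no new case of that isomorphism, and our results apply to $R^{\red}$ whenever it is known. The statements about $\TT$ in Theorem~\ref{thma}(1) and Theorem~\ref{thmc} do not need $N$ to be saturated. The constant $C$ involves Artin--Rees constants and we do not compute it.

\subsection{Structure of the paper}
In \S\ref{prelimsec} we fix notation and state the results that we quote. In \S\ref{homsec} we study $M$. In \S\ref{mainsec} we prove the upper bounds, the density statement and Theorem~\ref{thmc}. In \S\ref{optsec} we prove the lower bounds of Theorems~\ref{thma} and \ref{thmb}.

\section{Preliminaries}\label{prelimsec}

\subsection{Notations and setup}\label{notsec}
We keep the notation of \S\ref{aimsec}, but we assume that $N$ is saturated only when we say so. Put $E=\OO[1/p]$ and normalize $|p|=1/p$. The letters $c$ and $C$ denote positive integers which may be enlarged as we proceed. They, and the constants implied by $\ll$ and $O(\cdot)$, depend only on $p$, $N$, $\rhob_0$ and on choices made once and for all. Put
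\[
I_k=\ker(\TT\to\TT_{\le k}),\qquad J_w=\ker(\TT\to\TT_w).
\]
The rings $\TT_{\le k}$ and $\TT_w$ are reduced, and finite free over $\OO$. The rank of $\TT_w$ is $O(w)$. We regard $\TT$ as a direct factor of $\TT(N)$, so it acts on the space $M_w(N,\OO)$ of modular forms.

For $z\in\ZZ_p^\times$ let $\langle z\rangle\in\TT$ be the limit of the $S_\ell$ over primes $\ell\equiv1\pmod N$ tending to $z$. It acts in weight $w$ by $z^{w-2}$. For $\kappa\in\ZZ_p$ put
\[
\delta_\kappa=\langle1+p\rangle-(1+p)^{\kappa-2}\in\mm.
\]
If $w$ is admissible, then $\langle z\rangle\equiv z^{w-2}\pmod{\delta_w}$ for all $z\in\ZZ_p^\times$.

Let $V$ be Katz's ring of functions on the Igusa tower of tame level $N$ (\cite{Ka}, \cite[Chapters I--III]{Go}). The $q$-expansion map is injective on $V/p^m$, and $\TT(N)$ acts continuously on $V$. Evaluation at the canonical subgroup makes every form on $\Gamma_1(N)\cap\Gamma_0(p^h)$ with integral $q$-expansion an element of $V$. The sections of $\omega^w$ over the ordinary locus modulo $p^m$ are the elements of $V/p^m$ on which each $z\in\ZZ_p^\times$ acts by $z^w$.

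\subsection{The Iwasawa algebra}
Let $G=\GL_2(\QQ_p)$, $K_0=\GL_2(\ZZ_p)$ and $K_i=1+p^iM_2(\ZZ_p)$ for $i\geq 1$. Let $\Lambda=\OO\llbracket K_1\rrbracket$, with maximal ideal $\nn$. We view its elements as measures on $K_1$. The uniform group $K_1$ has the ordered basis
\[
g_0=1+p,\quad g_1=\begin{pmatrix}1&0\\p&1\end{pmatrix},\quad g_2=\begin{pmatrix}1+p&0\\0&(1+p)^{-1}\end{pmatrix},\quad g_3=\begin{pmatrix}1&p\\0&1\end{pmatrix}.
\]
We use the following facts (\cite{La}, \cite{Ve}, \cite[\S2]{EP}). The ring $\Lambda$ is a Noetherian domain, Auslander regular of global dimension $5$, and $\nn$ has the Artin--Rees property. The grade $j(Q)$ of a finitely generated module $Q\ne0$ is the least $j$ with $\Ext^j_\Lambda(Q,\Lambda)\ne0$. The module $\Ext^{j(Q)}_\Lambda(Q,\Lambda)$ again has grade $j(Q)$. The grade of an extension is the minimum of the grades of its two ends. If $pQ=0$, then $\dim_\FF Q_{K_i}\asymp p^{(5-j(Q))i}$.

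For $A\in K_1$ we put $X=(A-1)/p$. For $\alpha\in\ZZ_{\ge0}^4$ and coordinates $x$ on $K_1$ we write $\binom x\alpha=\prod_\nu\binom{x_\nu}{\alpha_\nu}$ and $|\alpha|=\sum_\nu\alpha_\nu$.

\begin{lem}\label{mahler}
Let $x$ denote either the entries of $X$, or the exponents in $A=g_0^{x_0}\cdots g_3^{x_3}$. Then $\nn^r$ is the set of $\mu\in\Lambda$ such that $\mu\bigl(\binom x\alpha\bigr)\in p^{r-|\alpha|}\OO$ whenever $|\alpha|<r$.
\end{lem}
\begin{proof}
Call the two sets $\nn_r$ and $\nn_r'$, in this order. By Mahler's theorem they have the same finite index in $\Lambda$. In the second coordinates we have $\mu=\sum_\alpha\mu\bigl(\binom x\alpha\bigr)\prod_\nu(g_\nu-1)^{\alpha_\nu}$, so $\nn_r'\subset\nn^r$. It remains to show that $\nn^r\subset\nn_r$.

Let $P_j$ be the module of $\OO$-valued polynomials in $X$ of degree at most $j$. Translation by $g\in K_1$ is an affine map in $X$ whose linear part is trivial modulo $p$. As $P_j/P_{j-1}$ has the basis $X^\alpha/\alpha!$ with $|\alpha|=j$, we get $(g-1)P_j\subset P_{j-1}+pP_j$. Hence $\nn^rP_j\subset p^{r-j}P_j$ for $j<r$.
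\end{proof}

\begin{lem}\label{AR}
Let $B$ be $\Lambda$ or a complete local Noetherian $\OO$-algebra, with maximal ideal $\rr$. Let $Q'\subset Q$ be finitely generated $B$-modules. There is a $c$ such that, for $n\ge m\ge1$,
\[
Q'\cap(p^{m+c}Q+\rr^{cn}Q)\subset p^mQ'+\rr^nQ'.
\]
\end{lem}
\begin{proof}
Let $Q''/Q'$ be the $p$-power torsion of $Q/Q'$, killed by $p^a$ say, and let $\bar Q=Q/Q''$. By Artin--Rees there is a $b$ such that $Q'\cap\rr^sQ\subset\rr^{s-b}Q'$, and such that $py\in\rr^s\bar Q$ implies $y\in\rr^{s-b}\bar Q$. Suppose $x\in Q'$ and $x-p^{m+a}y\in\rr^sQ$. Then $y\in Q''+\rr^{s-b(m+a)}Q$, and so $x\in p^mQ'+\rr^{s-b(m+a+1)}Q'$. Take $s=cn$ with $c\ge\max(a,1+b(a+2))$.
\end{proof}

\subsection{Background results}

\begin{thm}[Deo, Zhang]\label{DZ}
The ring $\TT$ has Krull dimension $4$. If \textup{(H)} holds and $N$ is saturated, then $\Phi$ induces an isomorphism $R^{\red}\simeq\TT$.
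\end{thm}
\begin{proof}
Under the second alternative in (H), both statements are in \cite[Theorem A]{Deo}. Zhang proves the first statement for all odd $p$ and all $\rhob_0$. He also proves that modular points are dense in $\Spec(R)$ under the first alternative (see \cite[\S1.2]{Z}; a twist reduces us to his case $\chibar_2=1$). Every modular point is a point of $\TT(N^a)$ for some $a$, hence of $\TT$ if $N$ is saturated.
\end{proof}

Smooth locally finite $p$-power torsion representations of $G$ with a given central character decompose into blocks. After enlarging $\FF$, these correspond to semi-simple representations $G_{\QQ_p}\to\GL_2(\FF)$.

\begin{thm}[{Pa\v sk\=unas--Tung, \cite[Theorems 1.2 and 1.3]{PT}}]\label{PT}
The local pseudo-deformation ring $R_p$ with fixed determinant attached to a block maps to the centre of the block, compatibly with Colmez's functor. The endomorphism ring of the injective envelope of the sum of the irreducible objects is finite over $R_p$.
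\end{thm}

An admissible representation has a socle of finite length. So an admissible object of the block which is killed by the maximal ideal of $R_p$ has finite length.

\begin{thm}[{Pan, \cite[\S5.1 and Proposition 6.1.5]{Pan2}; see also \cite{DPS}}]\label{infchar}
Let $y$ be a Hecke eigensystem whose Galois representation is absolutely irreducible. The centre of $U(\mathfrak{gl}_2)$ acts by a character on the locally analytic vectors of the $y$-eigenspace of the completed cohomology $\widetilde H^1$ of modular curves.
\end{thm}

The same then holds for $\widetilde H^1_c$. Indeed, the kernel of $\widetilde H^1_c\to\widetilde H^1$ comes from the cusps, so it carries only reducible eigensystems.

\begin{thm}\label{symb}
\begin{enumerate}
\item \textup{(Ma--Schwede, \cite{MS})} Let $\mathfrak b$ be a radical ideal of an excellent regular ring whose minimal primes have height at most $b$. Then the symbolic power $\mathfrak b^{(bv)}$ lies in $\mathfrak b^v$ for all $v\ge1$.
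\item \textup{(Lipman--Sathaye, \cite{LS})} In a regular local ring of dimension $b$, if $x$ is integral over an ideal, then $x^b$ lies in that ideal.
\end{enumerate}
\end{thm}

\section{Properties of completed homology}\label{homsec}

\subsection{The module $M$}
For a compact open subgroup $K\subset K_0$, let $Y(K)$ be the open modular curve of level $K$ at $p$ and $\Gamma_1(N)$ away from $p$. Put $\widetilde M=\varprojlim_iH_1^{\mathrm{BM}}(Y(K_i),\OO)$. This is the dual of $\widetilde H^1_c$. We recall some standard facts (\cite[\S\S2.2, 4.3]{Em1}, \cite{Em2}). The module $\widetilde M$ has commuting continuous actions of $G$ and $\TT(N)$, and the latter action is faithful. For an algebraic representation $W$ we have
\begin{equation}\label{ES}
\Hom_K^{\mathrm{cts}}(\widetilde M,W)=H^1_c(Y(K),W).
\end{equation}
Put $W_{w,a}=\Sym^{w-2}E^2\otimes\det^a$ and $W_w=W_{w,0}$. By Eichler--Shimura theory, $H^1_c(Y(K_0),W_{w,a})$ is a semi-simple Hecke module. We normalize the actions so that its eigensystems are those of the $\rho_f\otimes\chi_p^a$, with $f$ an eigenform of level $N$ and weight $w$. Then $\langle z\rangle$ acts as the scalar matrix $z$. So we may also view $\delta_w$ as a central element of $\Lambda$, and $\Lambda/\delta_w\simeq\OO\llbracket K_1\cap\mathrm{SL}_2\rrbracket$ is a domain.

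Let $M$ be the direct summand of $\widetilde M$ corresponding to $\TT$.

\begin{lem}\label{pres}
The $\Lambda$-module $M$ is finitely generated, of projective dimension at most $1$, and $\Ext^1_\Lambda(M,\Lambda)$ is finite over $\TT$. Moreover $M$ embeds in a finite free $\Lambda$-module, and $M/\delta_wM$ embeds in a finite free $\Lambda/\delta_w$-module.
\end{lem}
\begin{proof}
The curve $Y(K_1)$ is homotopy equivalent to a finite graph, and $Y(K_i)\to Y(K_1)$ is a covering with group $K_1/K_i$. By Poincar\'e duality, $\widetilde M=H^1(Y(K_1),\Lambda)$ is the cokernel of a map $\partial:\Lambda^a\to\Lambda^b$. The transpose of $\partial$ has cokernel $H_0=\varprojlim_iH_0(Y(K_i),\OO)=\OO\llbracket\ZZ_p^\times\rrbracket$, on which $K_1$ acts through the determinant. This module has grade $3$, and it is finite over the Iwasawa algebra of the centre.

Therefore $\ker\partial=\Hom_\Lambda(H_0,\Lambda)=0$ and $\Ext^1_\Lambda(\widetilde M,\Lambda)=H_0$. The kernel of the map from $\widetilde M$ to its double dual is $\Ext^1_\Lambda(H_0,\Lambda)=0$, so $\widetilde M$ embeds in a free module. The last argument also works over $\Lambda/\delta_w$, since $H_0/\delta_w$ is finite over $\OO$ and so has grade at least $3$ over that ring.
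\end{proof}

We fix an embedding $\iota=(\iota_1,\dots,\iota_r):M\to\Lambda^r$. As $M/\nn M$ is finite, there is a $c$ with $\mm^cM\subset\nn M$. Hence
\begin{equation}\label{easy}
\mm^{cn}M\subset\nn^nM\qquad(n\ge0).
\end{equation}
The aim of this section is a converse to \eqref{easy}.

\begin{prop}\label{fibre}
We have $\dim_\FF(M/\mm M)_{K_i}\ll p^i$.
\end{prop}
\begin{proof}
We use the local-global compatibility argument of Pa\v sk\=unas (\cite{Pas2}) and Pan (\cite[\S3.5]{Pan1}, \cite[\S6.3]{Pan2}). We are free to extend scalars. Fix an admissible $w$ and put $M'=M/\delta_wM$.

By Lemma~\ref{pres} and Frobenius reciprocity, $M'$ embeds $K_0$-equivariantly in a sum of copies of the module of measures on $K_0$ with central character $z^{w-2}$. The matrix coefficients of the $W_{j,a}$ with $j+2a=w$ span a dense subspace of the continuous functions on $K_0$ which are homogeneous of degree $w-2$. A measure killing those with $j\ge3$ therefore transforms under translation by a character. It is then zero, since there is no bounded $p$-adic Haar measure. So the $K_0$-maps $M'\to W_{j,a}$ with $j\ge3$ separate points.

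The scalar matrix $p$ acts on $M'$ with finite order. Hence $M'$ has a finite filtration whose graded pieces are lattices in the eigenspaces of $M'[1/p]$ for this action. Let $Q$ be one of them. Its dual $\Hom^{\mathrm{cts}}(Q,E)$ is an admissible unitary Banach representation with a central character. By the previous paragraph and \eqref{ES}, it is topologically generated by subrepresentations $\pi_y\otimes W_{j,a}^\vee$. Here $y$ is a twist of an eigensystem of level $N$ and weight $j\ge3$, and $\pi_y$ is the associated irreducible unramified principal series.

The universal unitary completion of $\pi_y\otimes W_{j,a}^\vee$ is admissible and absolutely irreducible. If $\rho_y|_{G_{\QQ_p}}$ is irreducible, Colmez's functor sends it to this representation (\cite{BB}, \cite{Pas1}). Otherwise it is a continuous principal series attached to the two constituents (\cite[\S2.2]{BE}). With the appropriate fixed normalization, it therefore lies in the block of $\rhob_0|_{G_{\QQ_p}}$, and the ring $R_p$ of Theorem~\ref{PT} acts on it through the trace of $\rho_y|_{G_{\QQ_p}}$.

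By density, the Pontryagin dual of $Q$ lies in this block, and the action of $R_p$ on $Q$ through the centre of the block agrees with its action through $\TT$. So the maximal ideal of $R_p$ kills $Q/\mm Q$, and $Q/\mm Q$ has finite length as a representation of $G$. Thus $M/\mm M$ has finite length. Finally, every irreducible admissible mod $p$ representation $\pi$ of $G$ satisfies $\dim\pi^{K_i}\ll p^i$. This is clear for subquotients of principal series, and it is a theorem of Morra (\cite{Mo}) for supersingular representations.
\end{proof}

\subsection{Flatness and its consequences}
By Theorem~\ref{DZ} we can fix a finite injective map $S=\OO\llbracket s_1,s_2,s_3\rrbracket\to\TT$. Let $\mm_S$ be the maximal ideal of $S$. The first half of the next proof is a variant of the miracle flatness theorem of Gee and Newton (\cite[Appendix A]{GN}).

\begin{prop}\label{basis}
There are integers $r_i\to\infty$ and elements $e_i\in\nn^{r_i}M$ such that $M=\prod_iSe_i$. For some $c$, the coordinate functions $\lambda_i:M\to S$ satisfy
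\[
\lambda_i(\nn^{r_i+cn}M)\subset\mm_S^n\qquad\text{for all }i\text{ and all }n\ge0.
\]
\end{prop}
\begin{proof}
Let $\mathcal K$ be the Koszul complex of $M$ with respect to $p,s_1,s_2,s_3$. Its homology groups $H_i(\mathcal K)$ are killed by $\mm_S$. By Artin--Rees for a centrally generated ideal of the Noetherian ring $\Lambda\llbracket s_1,s_2,s_3\rrbracket$, they are subquotients of finite sums of copies of $M/\mm^aM$ for some $a$. By Proposition~\ref{fibre} they have grade at least $4$. So the spectral sequence
\[
\Ext^j_\Lambda(H_i(\mathcal K),\Lambda)\Longrightarrow\Ext^{i+j}_\Lambda(\mathcal K,\Lambda)
\]
lives in the columns $j=4,5$, and it degenerates.

By Lemma~\ref{pres}, $\Ext^6_\Lambda(\mathcal K,\Lambda)=0$, and $\Ext^5_\Lambda(\mathcal K,\Lambda)=\Ext^1_\Lambda(M,\Lambda)/\mm_S$ is a finite group. Hence $\Ext^5_\Lambda(H_1(\mathcal K),\Lambda)=0$ and $\Ext^4_\Lambda(H_1(\mathcal K),\Lambda)$ is finite. The first fact shows that $H_1(\mathcal K)$ does not have grade $5$, and the second that it does not have grade $4$. So $\mathrm{Tor}_1^S(M,\FF)=H_1(\mathcal K)=0$.

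Put $\bar M=M/\mm_SM$. Choose $e_i\in\nn^{r_i}M$ so that, for each $s$, those with $r_i=s$ give a basis of $\nn^s\bar M/\nn^{s+1}\bar M$. By the vanishing of $\mathrm{Tor}_1$ and the topological Nakayama lemma, $M=\prod_iSe_i$.

By Artin--Rees, there is a $c$ with $\nn^sM\cap\mm_SM\subset\mm_S\nn^{s-c}M$ for all $s\geq c$. So every element of $\nn^sM$ is the sum of a series $\sum_{r_j\ge s}a_je_j$, with $a_j\in\OO$, and an element of $\mm_S\nn^{s-c}M$. For $s>r_i$ this gives $\lambda_i(\nn^sM)\subset\mm_S\lambda_i(\nn^{s-c}M)$. The estimate follows by induction on $n$.
\end{proof}

\begin{cor}\label{compare}
There is a $c$ such that, for $n\ge m\ge1$ and $t\in\TT$,
\[
\iota(tM)\subset(p^{m+c}\Lambda+\nn^{cn})^{\oplus r}\quad\Longrightarrow\quad t\in(p^m,\mm^n).
\]
\end{cor}
\begin{proof}
Consider the $S$-linear maps $\tau_a:t\mapsto(\lambda_i(te_j))_{i,j\le a}$ from $\TT$ to finite free $S$-modules. Their kernels decrease with $a$, and they have zero intersection since $M$ is faithful. As $\TT$ has finite rank and the images are torsion-free, the kernels stabilize. So some $\tau_a$ is injective.

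Let $c'$ be a constant given by Lemma~\ref{AR} for this embedding. If $c$ is large, then Lemma~\ref{AR} for $\iota$, followed by Proposition~\ref{basis}, shows that the entries of $\tau_a(t)$ lie in $p^{m+c'}S+\mm_S^{c'n}$. Hence $t\in p^m\TT+\mm_S^n\TT$.
\end{proof}

\section{Comparison with Hecke algebras of bounded weight}\label{mainsec}

\subsection{Approximation by harmonic polynomials}
Let $\HH_k$ be the $\overline\QQ_p$-span of the functions $A\mapsto g(vA)$ on $M_2(\ZZ_p)$, where $v\in\overline\QQ_p^2$ is a row vector and $g$ is a polynomial of degree at most $k$ in two variables. This is the span of the matrix coefficients of $\Sym^j$ for $j\le k$. We write $\|\cdot\|$ for the supremum norm on $M_2(\ZZ_p)$ and $\dist$ for the associated distance.

\begin{lem}\label{affine}
Let $j,k\ge1$ and let $\Psi$ be a function which is affine on each coset of $p^jM_2(\ZZ_p)$. Then $\dist(\Psi,\HH_k)\le2p^{2j+1}\|\Psi\|/k$.
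\end{lem}
\begin{proof}
There is nothing to prove if $k<2p^{2j+1}$. Otherwise let $s\ge p$ be the largest power of $p$ with $2sp^{2j}\le k$. It suffices to show that $\dist(\Psi,\HH_k)\le\|\Psi\|/s$.

Let $\ZZ_{p^2}=\ZZ_p[\beta]$ be the unramified quadratic extension of $\ZZ_p$. The map $A\mapsto z=(1,\beta)A$ identifies $M_2(\ZZ_p)$ with $\ZZ_{p^2}^2$. Put $\bar z=(1,\bar\beta)A$. If $\deg g\le k$, then $g(z+\tau\bar z)\in\HH_k$ for all $\tau\in\overline\QQ_p$. Taking the coefficients of $1$ and $\tau$, we get
\begin{equation}\label{harm}
g(z)\in\HH_k,\qquad\bar z_1\frac{\partial g}{\partial z_1}(z)+\bar z_2\frac{\partial g}{\partial z_2}(z)\in\HH_k.
\end{equation}
Consider a coset $B=\{z\equiv(a_1,a_2)\bmod p^j\}$, and put $u_\nu=(z_\nu-a_\nu)/p^j$. As $\beta-\bar\beta$ is a unit, $\Psi\cdot 1_B$ is a combination of the five functions $1_B$, $1_Bu_\nu$, $1_B\bar u_\nu$ with coefficients of size at most $\|\Psi\|$. So it suffices to approximate each of them within $1/s$.

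For $a\in\ZZ_{p^2}$ choose a set of representatives of $\ZZ_{p^2}/p^j$ containing $a$. Let $\ell_a(x)=\prod_{b\ne a}(x-b)/(a-b)$ be the Lagrange polynomial, as in \cite{Am}. Let $x\in\overline\QQ_p$ lie in the closed disc of radius $p^{-j}$ about a representative $b$. If $b=a$, then $|\ell_a(x)-1|\le1/p$. If $b\ne a$, then $|\ell_a(x)|=|x-b|/|x-a|$, because $\prod_{b'\ne b}|x-b'|=\prod_{b'\ne a}|a-b'|$. Together with the Cauchy estimate on these discs, this gives
\[
|\ell_{a_\nu}(z_\nu)|\le\varrho_\nu^{-1},\qquad|\ell'_{a_\nu}(z_\nu)|\le p^j\varrho_\nu^{-1},\qquad\text{where }\varrho_\nu=\max(1,|u_\nu|).
\]

Put $\epsilon=(\ell_{a_1}(z_1)\ell_{a_2}(z_2))^s$, which has degree less than $k$. Put $\varrho=\varrho_1\varrho_2$. On $B$ we have $\varrho=1$ and $|\epsilon-1|\le1/s$. Outside $B$ we have $\varrho\ge p$ and $\varrho|\epsilon|\le\varrho^{1-s}\le1/s$. As $|\bar u_\nu|=|u_\nu|\le\varrho$, the functions $\epsilon$, $\epsilon u_\nu$, $\epsilon\bar u_\nu$ are within $1/s$ of $1_B$, $1_Bu_\nu$, $1_B\bar u_\nu$ respectively.

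By \eqref{harm}, the functions $\epsilon$ and $\epsilon u_\nu$ lie in $\HH_k$, and so does
\[
\sum_{\kappa=1}^2\bar u_\kappa\frac{\partial(\epsilon u_\nu)}{\partial u_\kappa}=\epsilon\bar u_\nu+\sum_{\kappa=1}^2u_\nu\bar u_\kappa\frac{\partial\epsilon}{\partial u_\kappa}.
\]
We have $|\partial\epsilon/\partial u_\kappa|\le|s|\varrho^{-s}$. So the last sum has size at most $\varrho^{2-s}/s\le1/s$.
\end{proof}

\begin{prop}\label{jackson}
Let $n,k\ge1$ and $|\alpha|\le n$. Let $\psi$ be the function equal to $\binom X\alpha$ on $K_1$ and to $0$ on the rest of $M_2(\ZZ_p)$. Then $\dist(\psi,\HH_k)\le2p^5n^2/k$.
\end{prop}
\begin{proof}
An integer-valued polynomial $f$ on $\ZZ_p$ of degree at most $n$ satisfies
\begin{equation}\label{taylor}
|f'(0)|\le n,\qquad|f(x)-f(0)-f'(0)x|\le n^2|x|^2\quad(x\in\ZZ_p).
\end{equation}
Indeed, it suffices to treat $f(x)=\binom xa=\pm\frac xa\prod_{0<i<a}(1-\frac xi)$ with $1\le a\le n$. The first bound is clear. The second follows from the product formula if $n|x|\le1$, and from the first bound if $n|x|>1$.

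For $j\ge1$ choose a point in each coset of $p^jM_2(\ZZ_p)$. Let $\psi_j$ be equal, on each coset, to the first order Taylor polynomial of $\psi$ at the chosen point. Apply \eqref{taylor} to $f(x)=\psi(A+pxA')$ at $x=p^{j-1}$. We get $\|\psi_1\|\le n$ and $\|\psi-\psi_j\|\le n^2p^{2-2j}$.

Putting $\psi_0=0$, we have $\psi=\sum_{j\ge1}(\psi_j-\psi_{j-1})$. The $j$-th term is affine on the cosets of $p^jM_2(\ZZ_p)$ and has norm at most $n^2p^{4-2j}$. By Lemma~\ref{affine}, each term is within $2p^5n^2/k$ of $\HH_k$. By the ultrametric inequality, so is the sum.
\end{proof}

\subsection{The upper bound}\label{uppersec}

\begin{thm}\label{upper}
There is a $C$ such that $I_k\subset(p^m,\mm^n)$ whenever $k\ge Cp^mn^2$.
\end{thm}
\begin{proof}
We may assume that $m\le n$. For a component $\iota_\nu$ of $\iota$, define
\[
\tilde\iota_\nu:M\to\OO\llbracket K_0\rrbracket,\qquad\tilde\iota_\nu(x)=\sum_{g\in K_0/K_1}g\,\iota_\nu(g^{-1}x).
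\]
This map is $K_0$-equivariant, and the measure $\tilde\iota_\nu(x)$ restricts to $\iota_\nu(x)$ on $K_1$. For $v\in W_w$, the map $x\mapsto\tilde\iota_\nu(x)v$ lies in $\Hom_{K_0}^{\mathrm{cts}}(M,W_w)$. By \eqref{ES}, it is killed by $I_k$ if $w\le k$.

So for $t\in I_k$ and $x\in M$, the measure $\tilde\iota_\nu(tx)$ kills $\HH_{k-2}$. Let $c$ be as in Corollary~\ref{compare}, and suppose that $k-2\ge2p^{m+c+5}(cn)^2$. By Proposition~\ref{jackson}, the measure $\iota_\nu(tx)$ maps $\binom X\alpha$ into $p^{m+c}\OO$ whenever $|\alpha|\le cn$. By Lemma~\ref{mahler}, it lies in $p^{m+c}\Lambda+\nn^{cn}$. Now apply Corollary~\ref{compare}.
\end{proof}

Together with Theorem~\ref{DZ}, this proves Theorem~\ref{thma}(1).

\begin{proof}[Proof of Theorem~\ref{thmc}]
Let $t\in\TT$ vanish in $\TT^{\mathrm{tw}}_{\le k}$. The matrix coefficients of the $W_{w,a}$ with $a\ge0$ and $w+2a\le k$ span all polynomials of degree at most $k-2$. As above, $\tilde\iota_\nu(tx)$ kills them. So it lies in the $(k-1)$-st power of the maximal ideal of the Iwasawa algebra of the additive group $M_2(\ZZ_p)$.

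This algebra is free over $\OO\llbracket pM_2(\ZZ_p)\rrbracket$, with a basis of coset representatives. The $4p$-th power of its maximal ideal lies in the ideal generated by the maximal ideal of this subring. By Lemma~\ref{mahler}, we get $\iota_\nu(tx)\in\nn^{\lfloor(k-1)/4p\rfloor}$. Corollary~\ref{compare}, with $m=n$, now gives $t\in\mm^n$ if $k\ge Cn$.

Conversely, $\TT^{\mathrm{tw}}_{\le k}$ is free of rank $O(k^3)$ over $\OO$. As $\TT/p$ has Krull dimension $3$, we have $\dim_\FF\TT/(p,\mm^n)\ge n^3/6$. So an isomorphism forces $k\gg n$.
\end{proof}

\subsection{Passing to a single weight}
In this subsection and the next, $N$ is saturated. Put $N'=N^3$. Then $\TT$, $I_k$ and $J_w$ do not change when $N$ is replaced by $N'$.

\begin{prop}\label{oneweight}
There is a $C$ with the following property. Let $w\ge C(k+m)$ be admissible, and let $t\in\TT$ kill $M_w(N',\OO)/p^m$. Then $t\in I_k+(p^m,\delta_w)$. In particular, $J_w\subset I_k+(p^m,\delta_w)$.
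\end{prop}
\begin{proof}
As $\TT_{\le k}$ is free over $\OO$, it suffices to prove that $\varphi(t)\equiv0\pmod{p^m}$ for each $\OO$-linear map $\varphi:\TT_{\le k}\to\OO$ with $\varphi(\delta_w\TT_{\leq k})\subset p^m\OO$. Put
\[
F=\sum_{(a,Np)=1}\varphi(T_a)q^a.
\]
Write $\varphi$ as a linear combination of eigensystems. We see that $F=\sum_{j=2}^kF_j$, where $F_j$ is a form of weight $j$ on $\Gamma_1(N')\cap\Gamma_0(p^2)$ over $E$, and that $a_1(tF)=\varphi(t)$. Thus $F$ lies in the ring $V$ of level $N'$. The condition on $\varphi$ gives
\begin{equation}\label{eigen}
\sum_jz^{w-j}F_j\equiv F\pmod{p^mV}\qquad(z\in\ZZ_p^\times).
\end{equation}
So $F$ defines a section $g$ of $\omega^w$ over the ordinary locus, cusps included, of the modular curve of level $N'$ over $\OO/p^m$. We will show that $g$ is the reduction of an element of $M_w(N',\OO)$. This gives $tF\equiv0\pmod{p^m}$, as required.

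Let $\mathcal Y$ be the open modular curve of level $N'$ over $\OO$; it is a stack if $N'=1$. Let $\mathcal Y_h\to\mathcal Y$ be the finite faithfully flat cover classifying Drinfeld bases $(P_1,P_2)$ of the $p^h$-torsion of the universal curve $\mathcal E$ (\cite{KM}). Let $u$ run over primitive vectors of $\ZZ_p^2$ representing $\mathbb P^1(\ZZ/p^2)$. For $h\ge2$, let $H_u$ be the cyclic subgroup generated by $p^{h-2}(u_1P_1+u_2P_2)$. Let $F_{j,u}=F_j(\mathcal E,H_u)$. This is a section of $\omega^j$ on the generic fibre of $\mathcal Y_2$.

\textbf{Step 1: there is an $a\ll k$ such that all $p^aF_{j,u}$ are regular on $\mathcal Y_2$.}
The polynomial $\sum_jz^jF_j$ in $z$ has degree at most $k$, and its values on $1+p\ZZ_p$ lie in $\OO\llbracket q\rrbracket$. Expanding it in the $\binom{(z-1)/p}i$, we get $p^{2k}F_j\in\OO\llbracket q\rrbracket$. So $p^{2k}F_{j,u}$ is regular along the component of the special fibre on which $H_u$ is generically multiplicative.

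After adding an auxiliary level if $N'=1$, the compactification of $\mathcal Y_2$ is a regular surface with connected special fibre (\cite{KM}). Suppose $F_j\ne0$, and write $\operatorname{div}F_{j,u}=D+\sum_ia_iC_i$, where the $C_i$ are the components of this fibre. The horizontal part $D$ is effective of degree $O(j)$. Hence $(\sum_ia_iC_i)\cdot C_l=O(j)$ for all $l$. The kernel of the intersection matrix is spanned by the fibre, so $\sum_ia_iC_i$ differs by $O(j)$ from a multiple of the fibre. This proves the claim. We take $a\geq 2k$.

\textbf{Step 2: auxiliary polynomials.}
Put $s=a+m$ and $d=p^2s$. On functions of period $p^2$, the $p^2$-th power of the difference operator is divisible by $p$. By Mahler's theorem there is therefore an integer-valued polynomial $\epsilon$ of degree at most $d$ which is congruent modulo $p^s$ to the indicator function of $p^2\ZZ_p$. Its coefficients lie in $p^{-d}\ZZ_p$.

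For each $u$ choose $u'$ such that $u,u'$ is a basis of $\ZZ_p^2$. If $C$ is large, then $w-k\ge2d+s$. So
\[
Q_{j,u}(z)=p^d\,(u'\cdot z)^{w-j}\,\epsilon\Bigl(\frac{u\cdot z}{u'\cdot z}\Bigr)
\]
is a homogeneous polynomial of degree $w-j$ in $\ZZ_p[z_1,z_2]$. Put $h=d+s$ and let $z\in\ZZ_p^2$ be primitive. Modulo $p^h$, the value $Q_{j,u}(z)$ is $p^d(u'\cdot z)^{w-j}$ if $p^2\mid u\cdot z$, and it is $0$ otherwise. When $p\mid u'\cdot z$, this holds because $Q_{j,u}$ is divisible by $(u'\cdot z)^{w-j-d}$.

\textbf{Step 3: $g$ is regular at the supersingular points.}
Through the Weil pairing, $P_\nu$ defines a map $\mathcal E[p^h]\to\mu_{p^h}$. Let $\eta_\nu$ be the pullback of $dT/T$. It is a section of $\omega$ on $\mathcal Y_h/p^h$. Consider the section
\[
\mathcal G=\sum_{j,u}p^aF_{j,u}\cdot Q_{j,u}(\eta_1,\eta_2)
\]
of $\omega^w$ on $\mathcal Y_h/p^h$. Restrict it to the ordinary locus and pull it back to the Igusa tower, where $\omega$ has a canonical generator $\omega_0$. There $(\eta_1,\eta_2)=z\omega_0$ for a locally constant primitive vector $z$. Exactly one $u$ satisfies $p^2\mid u\cdot z$. For this $u$, the group $H_u$ is the canonical subgroup and $u'\cdot z$ is a unit. By Step 2 and \eqref{eigen},
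\[
\mathcal G=p^d\sum_j(u'\cdot z)^{w-j}p^aF_j\,\omega_0^w=p^{d+a}F\omega_0^w.
\]
Thus the pullback of $p^{d+a}g$ extends to $\mathcal Y_h/p^h$. By faithful flatness, $p^{d+a}g$ extends to $\mathcal Y/p^h$. The extension is divisible by $p^{d+a}$, because the ordinary locus is schematically dense in $\mathcal Y/p^{d+a}$. As $h=d+a+m$, the section $g$ extends to $\mathcal Y/p^m$.

\textbf{Step 4: lifting.}
So $g$ is a Katz modular form of weight $w$ over $\OO/p^m$. It lifts to $M_w(N',\OO)$ if $N'\ge5$, since then $H^1(\omega^w)=0$. If $N'=1$, it lifts by the formulas of \cite{Del}, unless $p=3$ and $w\equiv2\pmod{12}$. In that last case apply Steps 1--3, in weight $w-4$, to $F\sum_{i<m}(1-E_4)^i$. This is a sum of forms of weight at most $k+4m$, and it is congruent to $F/E_4$ modulo $p^m$. Then multiply the resulting lift by $E_4$.
\end{proof}

Combining Theorem~\ref{upper} with Proposition~\ref{oneweight}, we get:

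\begin{cor}\label{single}
There is a $C$ such that $J_w\subset(\delta_w,p^m,\mm^n)$ for all admissible $w\ge Cp^mn^2$.
\end{cor}

\subsection{A consequence for density}

\begin{cor}\label{dense}
If $\Sigma$ is an infinite set of admissible weights, then $\bigcap_{w\in\Sigma}J_w=0$.
\end{cor}
\begin{proof}
Shrinking $\Sigma$, we may assume that it is a sequence converging in $\ZZ_p$ to some $\kappa\notin\Sigma$. Let $J$ be the intersection. By Corollary~\ref{single}, $J\subset(\delta_\kappa,\mm^n)$ for every $n$. So $J\subset\delta_\kappa\TT$. For $w\in\Sigma$, the element $\delta_\kappa$ acts on $\TT_w$ as a non-zero scalar. Hence $J=\delta_\kappa J$, and $J=0$ by Nakayama's lemma.
\end{proof}

This proves parts (1) and (3) of Theorem~\ref{thmb}.

\section{Optimality of the bounds}\label{optsec}

\subsection{Preliminary results}
To truncate the Laplacian in weight $w$, we need to know which power of $\mm$ becomes divisible by $p$ in $\TT_w$. We first trade weight for level, as Serre does in level $p$ (\cite{Se}).

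\begin{lem}\label{trade}
Let $N\ge5$, $j\ge3$ and $h\ge1$. Every Katz cusp form $g$ over $\FF$ of level $N$ and weight $(j-2)p^h+2$ is, as a $q$-expansion, the reduction of a cusp form of weight $j$ on $\Gamma_1(N)\cap\Gamma_0(p^h)$ with coefficients in $\overline\ZZ_p$.
\end{lem}
\begin{proof}
Let $\mathcal X$ be the smooth proper modular curve of level $N$ over $\ZZ_p$. Let $X'$ be the proper curve of level $\Gamma_1(N)\cap\Gamma_0(p^h)$ over a finite extension $E'$ of $E$. Let $\pi_1,\pi_2:X'\to\mathcal X_{E'}$ be the degeneracy maps, given at $\infty$ by $q\mapsto q$ and $q\mapsto q^{p^h}$. Let $\mathcal X'$ be the normalization of $\mathcal X_{\OO_{E'}}$ in $X'$ with respect to $\pi_2$. By the reduced fibre theorem (\cite{BLR}), we may choose $E'$ so that the special fibre $Z$ of $\mathcal X'$ is reduced.

The line bundle $\mathcal L=\pi_2^*\omega^{j-2}$ on $\mathcal X'$ is ample. Let $\mathcal D$ be the relative dualizing sheaf. Then $H^1(Z,\mathcal D\otimes\mathcal L)$ is dual to $H^0(Z,\mathcal L^{-1})=0$. So every section of $\mathcal D\otimes\mathcal L$ on $Z$ lifts to $\mathcal X'$. On $X'$, the sections of this sheaf are the cusp forms of weight $j$.

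The $p$-adic valuation of $q$-expansions at $\infty$ defines a component of $Z$. Let $Z_0$ be its normalization. The $\pi_\nu$ induce maps $\bar\pi_\nu$ from $Z_0$ to the special fibre of $\mathcal X$. Comparing $q$-expansions, we see that $\bar\pi_2$ is the composite of $\bar\pi_1$ with the $h$-th power of Frobenius. Hence $\mathcal L|_{Z_0}=\bar\pi_1^*\omega^{(j-2)p^h}$, compatibly with $q$-expansions.

By the Kodaira--Spencer isomorphism, $\bar\pi_1^*g$ is thus a section of $\Omega^1_{Z_0}\otimes\mathcal L$. The trace map of duality theory sends it to a section of $\mathcal D\otimes\mathcal L$ on $Z$, which equals $\bar\pi_1^*g$ at the generic point of $Z_0$. The $q$-expansion of any lift of this section reduces to that of $g$.
\end{proof}

For $p=2$ and $N=1$, the analogue of the next lemma is due to Nicolas and Serre (\cite{NS}). The square root comes from conjugating $\Gamma_0(p^{2i})$ to a group containing $K_i$. A similar conjugation is used by Marshall (\cite{Ma}).

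\begin{lem}\label{nilp}
There is a $C$ such that $\mm^\nu$ kills $M_w(N,\OO)/p$ whenever $w\geq 2$ and $\nu\ge C\sqrt w$. If $N$ is saturated, we may choose $C$ so that also $\mm^\nu\subset J_w+(p)$.
\end{lem}
\begin{proof}
The second claim follows from the first, in level $N^3$, and Proposition~\ref{oneweight}. Indeed, take $k=w$ and $m=1$ there, with an admissible weight $w'\ll w$, and note that $I_w+(p,\delta_{w'})\subset J_w+(p)$.

By the Chebotarev density theorem, the Hecke algebra of a multiple of $N$ surjects onto that of $N$. So for the first claim we may assume that $N\ge5$. As the cusp forms have bounded codimension, it suffices to treat them.

Write $\TT$ as a quotient of $P=\OO\llbracket x_1,\dots,x_b\rrbracket$. Let $i\ge1$ be minimal with $p^{2i}\ge w$ and $\phi(p^i)\ge b$. Let $3\le j\le p+1$ satisfy $j\equiv w\pmod{p-1}$. Let $y$ run over the cuspidal eigensystems of weight $j$ on $\Gamma_1(N)\cap\Gamma_0(p^{2i})$ which lift $\rhob_0$. They define primes $\mathfrak p_y\subset P$ of height $b$. Put $\mathfrak b=\bigcap_y\mathfrak p_y$. After multiplying by a power of the Hasse invariant, Lemma~\ref{trade} shows that the image of $\mathfrak b$ in $\TT$ kills the mod $p$ cusp forms of weight $w$. So it is enough to show that each $x\in\{x_1,\dots,x_b\}$ has a power of exponent $O(p^i)$ in $\mathfrak b+(p)$.

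Let $\pi$ be the local component at $p$ attached to some $y$. It has a vector fixed by $\Gamma_0(p^{2i})$, whose translate by $\diag(p^i,1)$ is fixed by $K_i$. We claim that $\dim\pi^{K_i}\ge\phi(p^i)$. Suppose that the upper unipotent matrices with entry in $p^{i-1}\ZZ_p$ acted trivially on $\pi^{K_i}$. By the Iwahori decomposition, $\diag(p,1)$ would preserve this finite dimensional space. So would all of $G$, which is absurd. Hence a character of order $p^i$ of the upper unipotent subgroup of $K_0$ occurs in $\pi^{K_i}$. So do its $\phi(p^i)$ conjugates under the diagonal torus, and the claim follows.

Let $Q=(M\otimes(\Sym^{j-2}\OO^2)^\vee)_{K_i}$. By Proposition~\ref{fibre}, it is generated over $P$ by $a\ll p^i$ elements. By \eqref{ES} and the claim, its fibre at each $\mathfrak p_y$ has dimension at least $\phi(p^i)$. By Lemma~\ref{mahler}, $\nn^{4p^i}$ maps to zero in $\FF[K_1/K_i]$. So \eqref{easy} gives $x^sQ\subset pQ$ for some $s\ll p^i$.

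Thus there is a matrix $B\in M_a(P)$ such that $Q$ is a quotient of the cokernel of $x^s-pB$. At each $\mathfrak p_y$, the matrix $x^s-pB$ has corank at least $\phi(p^i)$. So, by Theorem~\ref{symb}(1),
\[
\det(x^s-pB)\in\mathfrak b^{(\phi(p^i))}\subset\mathfrak b^v,\qquad v=\lfloor\phi(p^i)/b\rfloor\gg p^i.
\]
Let $\bar{\mathfrak b}$ be the image of $\mathfrak b$ in $P/p$. Then $x^{sa}\in\bar{\mathfrak b}^v$, so $x^{\lceil sa/v\rceil}$ is integral over $\bar{\mathfrak b}$. By Theorem~\ref{symb}(2), $x^{b\lceil sa/v\rceil}\in\bar{\mathfrak b}$. This exponent is $O(p^i)$.
\end{proof}

\subsection{The Laplacian}
We need a $\TT$-linear version of the coordinates of Proposition~\ref{basis}.

\begin{lem}\label{dual}
There are a non-zero $d\in S$ and continuous $\TT$-linear maps $\theta_i:M\to\TT$ such that:
\begin{enumerate}
\item $dx=\sum_i\theta_i(x)e_i$ for all $x\in M$;
\item $\theta_i(\nn^{r_i+cn}M)\subset\mm^n$ for all $n\ge0$;
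\item $y\circ\theta_i=0$ for every Eisenstein eigensystem $y:\TT\to\overline\QQ_p$.
\end{enumerate}
\end{lem}
\begin{proof}
The ring $\TT$ is reduced. It is torsion-free over $S$, since it acts faithfully on $M$. So $\TT\otimes_S\operatorname{Frac}(S)$ is an \'etale algebra containing $\TT$. Clearing the denominators of its separability idempotent, we get an element $\sum_ja_j\otimes b_j\in\TT\otimes_S\TT$ which is killed by all $t\otimes1-1\otimes t$, and for which $d=\sum_ja_jb_j$ is a non-zero element of $S$. The maps $\theta_i(x)=\sum_ja_j\lambda_i(b_jx)$ are then $\TT$-linear, and they satisfy (1) and (2).

The Eisenstein points lie in a closed subset of dimension at most $3$ (\cite[Lemma 4.8]{Deo}). So some non-zero element of $S$ vanishes at all of them. Multiplying the $a_j$ by it gives (3).
\end{proof}

Let $\Omega$ be the distribution
\[
\Omega(\psi)=\Bigl(\frac{\partial^2\psi}{\partial X_{11}\partial X_{22}}-\frac{\partial^2\psi}{\partial X_{12}\partial X_{21}}\Bigr)\Big|_{X=0}
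\]
on $K_1$. It is supported at the identity and invariant under conjugation, so it lies in the centre of $U(\mathfrak{gl}_2)$. By the chain rule it kills each function $g(vA)$, and hence each $\HH_k$.

The number $\Omega\bigl(\binom X\alpha\bigr)$ is either $0$ or $\pm1/ab$ with $a+b=|\alpha|$. So we can define $\mu_l\in\Lambda$, for $l\ge0$, as follows: it agrees with $p^{2l}\Omega$ on the $\binom X\alpha$ with $p^l\le|\alpha|<p^{l+1}$, and it vanishes on the others. By Lemma~\ref{mahler}, $\mu_l\in\nn^{p^l}$. A function is locally analytic if and only if its Mahler coefficients decay exponentially (\cite{Am}). For such a function,
\begin{equation}\label{series}
\Omega(\psi)=\sum_{l\ge0}p^{-2l}\mu_l(\psi).
\end{equation}

\begin{lem}\label{vanish}
For all $w\ge2$, all $i$ and all $x\in M$, we have $\sum_{l\ge0}p^{-2l}\theta_i(\mu_lx)=0$ in $\TT_w[1/p]$.
\end{lem}
\begin{proof}
It suffices to check this at each eigensystem $y$ of $\TT_w$. By Lemma~\ref{dual}(3), we may assume that $y$ is cuspidal. Then $\xi=y\circ\theta_i$ is a vector in the $y$-eigenspace of $\widetilde H^1_c$. By Lemma~\ref{dual}(2), the size of $\xi(\nn^sM)$ decays exponentially in $s$. So $\xi$ is locally analytic, by Lemma~\ref{mahler}. By \eqref{series}, the value of our sum at $y$ is $\Omega(g\mapsto\xi(gx))$.

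By Theorem~\ref{infchar}, there is a scalar $\gamma$ with $\Omega(g\mapsto\xi'(gx'))=\gamma\xi'(x')$ for all $x'\in M$ and all locally analytic $\xi'$ in this eigenspace. By \eqref{ES}, we can take a non-zero $\xi'$ which factors through a $K_0$-map $M\to W_w$. Then $g\mapsto\xi'(gx')$ lies in $\HH_{w-2}$. Hence $\gamma=0$.
\end{proof}

\subsection{Main result}

\begin{prop}\label{key}
Suppose $N$ is saturated. There are an admissible $w_0$ and a constant $C$ with the following property. If $n\ge Cm$, $w\geq 2$, $w\equiv w_0\pmod{(p-1)p^m}$ and $J_w\subset(\delta_w,p^m,\mm^n)$, then $p^mn^2\le Cw$.
\end{prop}
\begin{proof}
Fix $x\in M$ and a component of $\iota$, say $\iota_1$, such that $\mu=\iota_1(dx)\ne0$. By Weierstrass preparation, only finitely many $\delta_w$ divide $\mu$. Fix an admissible $w_0$ such that $\delta=\delta_{w_0}$ does not divide it. Right multiplication by $\mu$ is injective on $\Lambda/\delta$. Let $c_1$ be the constant of Lemma~\ref{AR} for this injection, and let $c$ be as in \eqref{easy} and Lemma~\ref{dual}.

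Now let $m,n,w$ be as in the statement, and note that $\delta_w\equiv\delta\pmod{p^m}$. The ring $\TT/(p,\delta,\mm^n)$ is a quotient of $\TT_w/p$. It has dimension at least $n^2/2$ over $\FF$, since $\TT/(p,\delta)$ has Krull dimension at least $2$. Hence $n^2\ll w$. So we may assume that $m>c_1$.

By Lemma~\ref{nilp} there is an integer $\nu$ with $n\le\nu\ll\sqrt w$ and $\mm^\nu\subset J_w+(p)$. Let $L$ be minimal with $p^L\ge2c\nu$, so that $p^{2L}\ll w$. Put
\[
\Omega_L=\sum_{l\le L}p^{2(L-l)}\mu_l\in\Lambda.
\]
We will show that $\Omega_L$ is small, and then evaluate it on a test function.

Suppose that $r_i\le p^L$ and $a\ge1$. By Lemma~\ref{dual}(2),
\[
\theta_i(\mu_{L+a}x)\in\mm^{2\nu(p^a-1)}\subset J_w+p^{2p^a-3}\mm^\nu.
\]
As $2p^a-3\ge2a$, Lemma~\ref{vanish} shows that
\[
\theta_i(\Omega_Lx)\in J_w+\mm^\nu\subset(\delta,p^m,\mm^n).
\]
If $r_i>p^L$, then $e_i\in\nn^nM$. So Lemma~\ref{dual}(1) and \eqref{easy} give $\Omega_L\,dx\in(\delta,p^m)M+\nn^{\lfloor n/c\rfloor}M$. Applying $\iota_1$, we get $\Omega_L\mu\in(\delta,p^m)+\nn^{\lfloor n/c\rfloor}$.

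Put $n'=\lfloor n/cc_1\rfloor$. If $C$ is large, then $n'\ge4m$, and Lemma~\ref{AR} gives
\begin{equation}\label{small}
\Omega_L\in(\delta,p^{m-c_1})+\nn^{n'}.
\end{equation}

Let $s$ be the largest power of $p$ with $4s\le n'$. Define an analytic function on $K_1$ by
\[
\psi(g_0^{x_0}g_1^{x_1}g_2^{x_2}g_3^{x_3})=(1+p)^{(w_0-2)x_0}\binom{x_1}s\binom{x_3}s.
\]
It is killed by $\delta\Lambda$. By Lemma~\ref{mahler}, the measures in $\nn^b$ map it into $p^{b-2s}\OO$. As $n'-2s\ge m$, \eqref{small} shows that $\Omega_L(\psi)\in p^{m-c_1}\OO$. For $a\ge1$, the valuation of $p^{-2a}\mu_{L+a}(\psi)$ is at least
\[
p^{L+a}-2s-2a\ge p^L-2s\ge m.
\]
So \eqref{series} gives $p^{2L}\Omega(\psi)\in p^{m-c_1}\OO$.

On the other hand, $x_1=X_{21}/(1+pX_{11})$ and $x_3=X_{12}/(1+pX_{11})$. So $\psi$ equals $X_{12}X_{21}/s^2$ up to terms of order at least $3$, and $\Omega(\psi)=-1/s^2$. We conclude that
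\[
w\gg p^{2L}\ge p^{m-c_1}s^2\gg p^mn^2.\qedhere
\]
\end{proof}

\begin{thm}\label{lower}
Suppose $N$ is saturated. There is a $C$ such that the following hold for $n\ge Cm$.
\begin{enumerate}
\item There is an admissible $w\ge C^{-1}p^mn^2$ with $J_w\not\subset(\delta_w,p^m,\mm^n)$.
\item If $k\le C^{-1}p^mn^2$, then $I_k\not\subset(p^m,\mm^n)$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $C_1$ and $C_2$ be the constants of Propositions~\ref{key} and \ref{oneweight}. If $C$ is large, then so is $n$, and there is a $w\equiv w_0\pmod{(p-1)p^m}$ with
\[
2\leq p^mn^2/2C_1\le w<p^mn^2/C_1.
\]
By Proposition~\ref{key}, this $w$ satisfies (1).

If $C$ is large and $k\le C^{-1}p^mn^2$, then $w\ge C_2(k+m)$. So $J_w\subset I_k+(p^m,\delta_w)$ by Proposition~\ref{oneweight}, and (2) follows from (1).
\end{proof}

Together with Theorem~\ref{DZ}, this completes the proofs of Theorems~\ref{thma} and \ref{thmb}.

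\end{document}
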